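\documentclass{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
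\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Minimal Nevanlinna-Pick Families on Singular Rational Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset\C[z_1,\ldots,z_d]$ be a proper subalgebra of finite codimension whose conductor is supported in the unit ball, and let $\fA$ be its weak-$*$ closure in the multiplier algebra $\cM_d$ of the Drury-Arveson space. Davidson and Shamovich constructed a Nevanlinna-Pick family for $M_k(\fA)$, indexed by $\Pic(A)$ when $k=1$. For all $A$, $d$ and $k$ we determine which of its subfamilies still solve the interpolation problem. Up to unitary equivalence there is a smallest closed one. On the disc it consists of all vector bundles of rank $k$. In several variables it is described by the vectors at which elements of $M_k(\fA)$ attain their norm, and it can be a proper subset of the Picard group. In all cases rank $k$ is needed. We also show that $M_2(\cM_d)$ fails property $\A_1(1)$ for $d\ge2$, answering a question of Davidson and Shamovich.
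\end{abstract}

\maketitle

\section{Introduction}

By Pick's theorem, the positivity of one matrix, built from the Szeg\H{o} kernel, decides whether given values at finitely many points of the disc $\D$ are attained by a function in the unit ball of $H^\infty$. Sarason \cite{Sar} derived this from duality and the factorization of $H^1$ functions. Abrahamse \cite{Abr} carried the argument to multiply connected domains, where the single kernel has to be replaced by a family indexed by a torus. Once such a family is known, one asks how much of it can be discarded. For Abrahamse's family this was studied by Ball and Clancey \cite{BC}, by Fedorov and Vinnikov \cite{FV}, and by McCullough and Paulsen \cite{MP}.

Families of kernels also appear on the disc when the interpolating function is constrained. Davidson, Paulsen, Raghupathi and Singh \cite{DPRS} found a sphere of kernels for the constraint $f'(0)=0$. Raghupathi \cite{Rag} treated a large class of subalgebras of $H^\infty$, and Ball, Bolotnikov and ter Horst \cite{BBH} solved the matrix problem for the constraint $f'(0)=0$. Davidson and Hamilton \cite{DH} used the factorization property $\A_1(1)$, due in this setting to Arias and Popescu \cite{AP}, to produce a family for every weak-$*$ closed subalgebra $\fA$ of $\cM_d$, the multiplier algebra of the Drury-Arveson space. Davidson and Shamovich \cite{DS} considered the case in which $\fA$ is the closure of a finite codimensional algebra $A$ of polynomials. They showed that the family can be indexed by the Picard group of $A$, and for $k\times k$ matrices by modules of rank at most $k$.

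Much less is known about which of these kernels are needed. It is shown in \cite{DPRS,Rag} that, for certain algebras, the scalar kernels fail for matrices of some unspecified size. The closest work that we know of is due to Ben Ayun and Shamovich \cite{BS}. For the constraint $f(0)=f(\lambda)$ they show that kernels of rank exactly $k$ suffice for $k\times k$ data, and for one choice of $\lambda$ and four nodes they find a circle of boundary representations, with finitely many points removed. Minimality has been proved for the dual notion of test functions, for certain algebras on the disc \cite{DP,DU}.

The purpose of this paper is to settle the question for all the algebras of \cite{DS} and all matrix sizes. We prove that there is a closed set $\Gamma_k$ of rank $k$ bundles such that \emph{a family of kernels solves all $k\times k$ interpolation problems for $\fA$ if and only if its closure, up to unitary equivalence, contains $\Gamma_k$}. If $d=1$, then $\Gamma_k$ consists of all rank $k$ bundles. Thus a subset of $\Pic(A)$ suffices for scalar interpolation exactly when it is dense. One might expect the same in several variables, but this is false. For $d\ge2$ the set $\Gamma_k$ is the closure of the bundles generated by the norm attaining vectors of suitable elements of $M_k(\fA)$. It is always the closure of a non-empty open set, so neither the dimension of the parameter space nor the rank can be lowered. It can, however, omit an open subset of $\Pic(A)$. In all of these results the nodes are allowed to vary. We do not describe the smallest family for a fixed set of nodes.

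Section \ref{sec:param} sets up the parameter space. The disc is treated in Section \ref{sec:disc} (Theorem \ref{thm:disc}). The ball is treated in Section \ref{sec:ball} (Theorem \ref{thm:ball}), which ends with consequences and examples. Our use of norm attaining vectors was influenced by the work of Aleman, Hartz, M\raise.5ex\hbox{c}Carthy and Richter on subinner functions \cite{AHMR}. In Section \ref{sec:a11} we show that for $d\ge2$ the algebra $M_k(\cM_d)\otimes I_s$ does not have $\A_1(1)$ when $s<k$. The case $k=6$, $s=1$ was proved in \cite{DS}, where the case $k=2$ was posed as a problem.

\section{The Conductor and the Parameter Space}\label{sec:param}

We write $H=H^2_d$ for the Drury-Arveson space on the unit ball $\B_d$, and $\kappa_w(z)=(1-\ip zw)^{-1}$ for its kernel. Let $S_i$ be multiplication by $z_i$, and let $\cP_d=\C[z_1,\ldots,z_d]$. We refer to \cite{Har} for standard facts about $H$. Matrices over $H$ carry the Hilbert-Schmidt norm $\|\cdot\|_2$, and $H^k$ is the space of columns. For $\Phi\in M_k(\cM_d)$, the multiplier norm is $\|\Phi\|$. If $\|\Phi\|\le1$, we set
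\[
\cX(\Phi)=\ker(I-M_\Phi^*M_\Phi)=\{x\in H^k \mid \|\Phi x\|_2=\|x\|_2\}.
\]

Call an ideal $J\subset\cP_d$ \emph{interior} if it has finite codimension and its zeros lie in $\B_d$. A holomorphic function on $\B_d$ has a class modulo $J$, determined by its Taylor expansions at these zeros. The space $E_J=(JH)^\perp$ is finite dimensional and invariant under the adjoints of multipliers. Its orthogonal complement consists of the $f\in H$ with $f\equiv0 \bmod J$. Elements of the spaces $E_J$, and matrices of them, are said to be of \emph{finite type}. They are combinations of derivatives of kernel functions, so they are multipliers and are holomorphic near $\overline{\B_d}$. A functional is of finite type if it depends only on the class of its argument modulo some interior ideal.

We use the commutant lifting theorem of Ball, Trent and Vinnikov \cite{BTV} in the following form.

\begin{thm}\label{thm:cl}
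Let $\cE\subset H^k$ be a closed subspace invariant under $S_1^*,\ldots,S_d^*$, and let $\Psi\in M_k(\cM_d)$. There is $\Phi\in M_k(\cM_d)$ with $M_\Phi^*|_\cE=M_\Psi^*|_\cE$ and $\|\Phi\|=\|M_\Psi^*|_\cE\|$.
\end{thm}

\begin{lem}\label{lem:rep}
Let $J$ be interior. Let $\lambda$ be a functional, depending only on the class modulo $J$, on a subspace of $M_k(\cM_d)$ that contains every $G\equiv0\bmod J$. Then there are $k\times m$ matrices $X,Y$ over $E_J$ with
\[
\lambda(G)=\ip{GX}Y,\qquad \|X\|_2^2=\|Y\|_2^2=\|\lambda\|.
\]
If $\|\Phi\|\le1$ and $\lambda(\Phi)=\|\lambda\|$, then $Y=\Phi X$ and the columns of $X$ lie in $\cX(\Phi)$. If, moreover, these columns span a space of dimension at most $k$, we may take $m=k$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:cl}, compression to $E_J^k$ is isometric on the quotient modulo $J$. Extend $\lambda$ to $B(E_J^k)$ with the same norm and use the singular value decomposition. The second claim is the case of equality in the Cauchy-Schwarz inequality. For the third, multiply $X$ and $Y$ on the right by a unitary, and delete or add zero columns.
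\end{proof}

From now on $A\subsetneq\cP_d$ is a unital subalgebra of finite codimension. Its conductor $\fc$ is the largest ideal of $\cP_d$ contained in $A$. As in \cite{DS}, we assume that $\fc$ is interior. Let $\Sigma$ be its zero set, and put
\[
R=\cP_d/\fc,\qquad B=A/\fc,\qquad K=E_\fc .
\]
We write $j(f)\in R$ for the class of a holomorphic function $f$. The weak-$*$ closure of $A$ is $\fA=\{f\in\cM_d\mid j(f)\in B\}$.

Let $\cN_k$ be the set of $B$-submodules of the space of rows $R^k$ that have dimension at most $k\dim B$. It is a compact subset of a finite union of Grassmannians. It contains all the modules used in \cite{DS}, since these are generated by $k$ elements of $R^s\subset R^k$ with $s\le k$. For $U\in\GL_k(R)$ let $N_U$ be the $B$-module generated by the rows of $U$, and put
\[
\cV_k=\{N_U\mid U\in\GL_k(R)\}\cong\GL_k(B)\backslash\GL_k(R).
\]
These are the gluing data for vector bundles of rank $k$ on the spectrum of $A$. We call them bundles, and we have $\cV_1=R^\times/B^\times=\Pic(A)$ by \cite{DS}. If $N\in\cN_k$ contains the rows of $U$, then $N=N_U$ by dimension. It follows that the continuous map $U\mapsto N_U$ is open. We abbreviate $N_{j(X)}$ to $[X]$.

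For $N\in\cN_k$ and a finite set $F\subset\B_d$, define
\[
\cH_N=\{X\in M_k(H)\mid\text{the rows of $j(X)$ lie in }N\},\qquad \cH_{N,F}=\{X\in\cH_N\mid X|_F=0\}.
\]
For $\Phi\in M_k(\fA)$, let $\|\Phi\|_F$ be the least norm of an element of $M_k(\fA)$ that agrees with $\Phi$ on $F$, and let
\[
\|\Phi\|_{N,F}=\sup\{\dist(\Phi X,\cH_{N,F})\mid X\in\cH_N,\ \|X\|_2\le1\}\le\|\Phi\|_F .
\]
This is the norm of the compression of $\Phi$ to $\cH_N\ominus\cH_{N,F}$. So if $\kappa^N$ is the $M_k$-valued kernel of $\{f\in H\otimes\C^k\mid j(f)\in N\}$, then $\|\Phi\|_{N,F}\le1$ precisely when the Pick matrix
\[
\big[(I-\Phi(z)\Phi(w)^*)\otimes\kappa^N(z,w)\big]_{z,w\in F}
\]
is positive semi-definite.

\begin{dfn}
A set $\cS\subset\cN_k$ is a \emph{Nevanlinna-Pick family} for $M_k(\fA)$ if $\|\Phi\|_F=\sup_{N\in\cS}\|\Phi\|_{N,F}$ for all $\Phi\in M_k(\fA)$ and all finite $F\subset\B_d$. We denote by $\widehat\cS$ the closure of $\{NV\mid N\in\cS,\ V\in M_k\text{ unitary}\}$.
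\end{dfn}

The kernel $\kappa^N$ depends continuously on $N$, and $\|\Phi\|_{NV,F}=\|\Phi\|_{N,F}$ for unitary $V$. Hence $\cS$ is a Nevanlinna-Pick family if and only if $\widehat\cS$ is. If $F\cap\Sigma=\emptyset$, the matrix $[\kappa^N(z,w)]_{z,w\in F}$ is invertible for every $N$. In that case $\|\Phi\|_{N,F}$ is continuous in $N$, and its supremum over $\widehat\cS$ is attained.

The next lemma is the usual duality argument, as in \cite{Sar,Abr,DH}.

\begin{lem}\label{lem:suff}
Let $\cS\subset\cV_k$. Suppose that for each $\eps>0$, every finite type functional of norm one on $M_k(\fA)$ has the form $G\mapsto\ip{GX}Y$, where $X\in M_k(H)$ is invertible at every point of $\B_d$, $[X]\in\cS$, $Y$ is of finite type and $\|X\|_2\|Y\|_2<1+\eps$. Then $\cS$ is a Nevanlinna-Pick family.
\end{lem}

\begin{proof}
Given $\Phi$ and $F$, choose a functional $\lambda$ of norm one that depends only on the values on $F$ and satisfies $\lambda(\Phi)=\|\Phi\|_F$. Factor it as in the statement. If $X'\in\cH_{[X],F}$, then $X'X^{-1}$ vanishes on $F$ and $j(X'X^{-1})\in M_k(B)$. Choosing a polynomial congruent to $X'X^{-1}$ modulo a small enough interior ideal, we get $G\in M_k(\fA)$ with $G|_F=0$ and $\ip{X'}Y=\ip{GX}Y=0$. So $Y\perp\cH_{[X],F}$, and $\|\Phi\|_F=\ip{\Phi X}Y\le(1+\eps)\|\Phi\|_{[X],F}$.
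\end{proof}

We also need a notion of general position. Let $\omega$ be a non-zero functional on $R$ that vanishes on $B$, and apply it to matrices entrywise. Put
\[
\cG_\omega=\{U\in\GL_k(R)\mid \omega(UPU^{-1})\ne0\text{ for every non-scalar Hermitian }P\in M_k\}.
\]

\begin{lem}\label{lem:generic}
The set $\cG_\omega$ is open and dense in $\GL_k(R)$.
\end{lem}

\begin{proof}
Since $\omega(1)=0$, the condition says that a real linear map on the traceless Hermitian matrices is injective. This map depends real analytically on $U$, and $\GL_k(R)$ is connected, so one example is enough. Choose $r\in R$ with $\omega(r)\ne0$, let $C$ be the nilpotent Jordan block, and take $U=I+trC$. Then $\omega(UPU^{-1})=t\omega(r)(CP-PC)+O(t^2\|P\|)$. A Hermitian matrix commuting with $C$ is scalar, so $U\in\cG_\omega$ for small $t\ne0$.
\end{proof}

\section{Nevanlinna-Pick Families --- The Disc}\label{sec:disc}

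In this section $d=1$, and $b$ is the finite Blaschke product with $K=H^2\ominus bH^2$. Call a matrix function \emph{regular} if it is holomorphic and invertible on a neighbourhood of $\overline\D$. Every real analytic positive definite function on the circle $\T$ equals $XX^*$ for some regular $X$. This is the classical spectral factorization \cite{RR}, followed by reflection. The first lemma shows that the left and right spectral factors of one weight can be controlled simultaneously at $\Sigma$.

\begin{lem}\label{lem:two}
Let $X_0$ be regular with $\det X_0=1$. There are regular $X$ and $\widetilde X$ such that
\[
X^*X=\widetilde X\widetilde X^*\ \text{ on }\T,\qquad j(X\widetilde X)=I,
\]
and $j(X)$ is as close to $j(X_0)$ as we please.
\end{lem}

\begin{proof}
Fix $\eps>0$ and put $W=(X_0X_0^*)^{-1}$ on $\T$. We first construct regular $G_1,G_2$ with $j(G_1)=j(G_2)=I$ such that $\Theta=G_1^*WG_2$ satisfies
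\begin{equation}\label{eq:almost}
(1+\eps)^{-2}I\le\Theta^*\Theta\le(1+\eps)^2I\quad\text{on }\T .
\end{equation}
Hermitian matrices with a repeated eigenvalue have real codimension three, and complex line bundles on $\T$ are trivial. So $W$ can be uniformly approximated by a function $VDV^*$, where $V$ is continuous and unitary, and $D=\diag(d_1,\ldots,d_k)$ is continuous with $0<d_1\le\cdots\le d_k$ and $\det D=1$.

Let $Q_i$ be the rotation in the coordinates $i,i+1$ with cosine $d_1\cdots d_i\le1$ and non-negative sine, and let $Q=Q_1\cdots Q_{k-1}$. For $l\neq i$, the rotation $Q_l$ fixes the wedge product of the first $i$ basis vectors. Hence the $i$-th leading principal minor of $Q$ is $d_1\cdots d_i$. It follows that $Q=L_1^*DL_2$, where $L_1,L_2$ are unipotent, upper triangular, and depend continuously on $D$. In particular they remain bounded as the approximation of $W$ improves.

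For a unimodular function $\theta$, put $\Lambda=\diag(\bar\theta,\bar\theta^2,\ldots,\bar\theta^k)$ and
\[
G_i=V\Lambda L_i\Lambda^*V^*=I+\sum_{m=1}^{k-1}\theta^mG_{i,m}\qquad(i=1,2).
\]
The coefficients $G_{i,m}$ are continuous and do not depend on $\theta$. We have $\det G_i=1$, and $G_1^*(VDV^*)G_2=V\Lambda Q\Lambda^*V^*$ is unitary. Now replace the $G_{i,m}$ by nearby trigonometric polynomials, and then take $\theta=bz^n$ with $n$ large. The resulting $G_i$ are holomorphic near $\overline\D$ and satisfy $j(G_i)=I$. Their determinants are close to $1$ on $\T$, hence on $\overline\D$, so they are regular. If the approximations are close enough, \eqref{eq:almost} holds.

Put $Z=G_2^{-1}G_1$. Choose a regular $X$ with $XX^*=(ZZ^*)^{1/2}$, and put $\widetilde X=X^{-1}Z$. Then $\widetilde X\widetilde X^*=X^*X$ and $j(X\widetilde X)=I$. With $X_1=G_2^{-1}X_0$ we have $Z=X_1X_1^*\Theta^*$. By \eqref{eq:almost} and the operator monotonicity of the square root,
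\[
(1+\eps)^{-1}X_1X_1^*\le XX^*\le(1+\eps)X_1X_1^*.
\]
So $O=X_1^{-1}X$ and its inverse are bounded by $\sqrt{1+\eps}$ on $\overline\D$. Therefore $O(0)$ is close to a unitary $V_0$, and $\|O-O(0)\|_2^2\le k(1+\eps)-k(1+\eps)^{-1}$. Since $j(X_1)=j(X_0)$, the pair $XV_0^*$, $V_0\widetilde X$ has the required properties when $\eps$ is small.
\end{proof}

Let $\beta$ be a finite Blaschke product without zeros in $\Sigma$. For $\Psi\in M_k(L^\infty)$ and $N\in\cN_k$, define
\[
\gamma^\beta_N(\Psi)=\sup\{\dist_{L^2}(\Psi X,\cH_{j(\beta)^{-1}N})\mid X\in\cH_N,\ \|X\|_2\le1\}.
\]
This is a seminorm in $\Psi$, dominated by $\|\Psi\|_\infty$, and it is continuous in $N$.

\begin{lem}\label{lem:symbol}
For a dense set of $U\in\GL_k(R)$, there are a finite Blaschke product $\beta$ with simple zeros outside $\Sigma$, and a continuous unitary function $\Psi$ on $\T$, such that $\gamma^\beta_N(\Psi)=1$ for $N=N_U$, while $\gamma_N^\beta(\Psi)<1$ for every $N\in\cN_k$ that is not of the form $N_UV$ with $V$ unitary.
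\end{lem}

\begin{proof}
The residue pairing $(r,w)\mapsto\int_\T rwz\bar b\,dm$ on $R$ is perfect. If the whole annihilator of $B$ vanished at a point $\alpha\in\Sigma$, then $B$ would contain the non-zero ideal spanned by $j(b/(z-\alpha))$. This contradicts the maximality of $\fc$. A vector space is not a finite union of proper subspaces, so the annihilator contains a unit $w$. Put $\omega(r)=\int_\T rwz\bar b\,dm$.

Every element of $\GL_k(R)$ is an exponential. So a given element of $\cG_\omega$ can be written as $u\,j(X_0)$, with $u\in R^\times$ and $X_0$ regular of determinant one. Choose $c>0$ so that $c^{-1}u^2w^{-1}$ is the class of a function in the unit ball of $H^\infty$. By Carath\'eodory's theorem, there is a finite Blaschke product $\beta$ with simple zeros such that $cw\,j(\beta)$ is close to $u^2$. In particular $\beta$ has no zeros in $\Sigma$. We have $cw\,j(\beta)=j(h)^2$, where $h$ is the exponential of a polynomial and $j(h)$ is close to $u$. Multiply both functions from Lemma \ref{lem:two} by $h$. We obtain regular $X,\widetilde X$ such that $U=j(X)$ lies in $\cG_\omega$ and is as close as we please to the given element, and
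\[
X^*X=\widetilde X\widetilde X^*,\qquad j(\widetilde X)=cw\,j(\beta)U^{-1}.
\]
Put $\Psi=\bar zb\,\widetilde X^*X^{-1}$. This function is continuous and unitary on $\T$. If $V\in M_k$ and $X''\in M_k(H^2)$ has $j(X'')=j(\beta)^{-1}M$, then
\begin{equation}\label{eq:pair}
\ip{X''}{\Psi XV}=\int_\T\tr(V^*\widetilde XX'')\,z\bar b\,dm=c\tr\omega(V^*U^{-1}M).
\end{equation}
For $V=I$ and $M\in M_k(B)U$ this vanishes. Hence $\gamma^\beta_{N_U}(\Psi)=1$.

Conversely, suppose that $\gamma_N^\beta(\Psi)=1$. The space $\cH_{j(\beta)^{-1}N}$ contains $bM_k(H^2)$, and Hankel operators with continuous symbols are compact. So the supremum is attained, and there is a non-zero $X'\in\cH_N$ with $\Psi X'\perp\cH_{j(\beta)^{-1}N}$. Orthogonality to $bM_k(H^2)$ says that $\widetilde X^*X^{-1}X'$ is anti-analytic. Then $X^{-1}X'$ is both analytic and anti-analytic, so $X'=XV$ for a constant $V\neq0$. The rows of $UV$ lie in $N$. Taking $M=CUV$ in \eqref{eq:pair}, with $C\in M_k$ arbitrary, gives $\omega(UVV^*U^{-1})=0$. As $U\in\cG_\omega$, the matrix $V$ is a multiple of a unitary $V_0$, and therefore $N=N_UV_0$.
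\end{proof}

\begin{thm}\label{thm:disc}
Let $d=1$ and $k\ge1$. A set $\cS\subset\cN_k$ is a Nevanlinna-Pick family for $M_k(\fA)$ if and only if $\widehat\cS\supset\cV_k$. In particular, a subset of $\Pic(A)$ is a Nevanlinna-Pick family for $\fA$ if and only if it is dense.
\end{thm}

\begin{proof}
To see that $\cV_k$ suffices, let $\lambda$ be a finite type functional of norm one on $M_k(\fA)$. Write $\lambda(G)=\ip{G\xi}\eta$ as in Lemma \ref{lem:rep}, and choose a regular $X$ with $XX^*=\xi\xi^*+\eps I$. The function $\Theta=X^{-1}\xi$ is analytic and contractive. Let $Y$ be the analytic part of $\eta\Theta^*$. Then $Y$ is of finite type, $\|Y\|_2\le1$, $\|X\|_2^2=1+k\eps$, and $\lambda(G)=\ip{GX}Y$. So Lemma \ref{lem:suff} applies.

Now suppose that $\widehat\cS$ does not contain $\cV_k$. Then $N_U\notin\widehat\cS$ for some $U$ as in Lemma \ref{lem:symbol}. By compactness there is $\delta>0$ with $\gamma_N^\beta(\Psi)<1-2\delta$ for all $N\in\widehat\cS$. Choose a trigonometric polynomial $\Psi_1$ with $\|\Psi-\Psi_1\|_\infty<\delta/2$, and $n$ such that $z^n\Psi_1$ is a polynomial. Put
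\[
\theta=bz^n,\qquad\theta_t=\frac{\theta-t}{1-t\theta},\qquad\Phi=\beta\theta\Psi_1 .
\]
Then $j(\Phi)=0$, so $\Phi\in M_k(\fA)$. For small $t>0$ the zeros of $\beta\theta_t$ are simple, and $\|\bar\theta_t\theta\Psi_1-\Psi\|_\infty<\delta$. Let $F$ be the set of these zeros. Since $j(\theta_t)=-t$ is a non-zero scalar, we have $\cH_{N,F}=\beta\theta_t\cH_{j(\beta)^{-1}N}$ for every $N$. Hence $\|\Phi\|_{N,F}=\gamma_N^\beta(\bar\theta_t\theta\Psi_1)$, and
\[
\sup_{N\in\cS}\|\Phi\|_{N,F}\le1-\delta<\|\Phi\|_{N_U,F}\le\|\Phi\|_F .
\]
So $\cS$ is not a Nevanlinna-Pick family.
\end{proof}

\section{Nevanlinna-Pick Families --- The Ball}\label{sec:ball}

In this section $d\ge2$. In contrast with the disc, a multiplier can now attain its norm on a small subspace and nowhere else. The minimal family is made from these subspaces.

\begin{dfn}\label{dfn:peak}
An invertible element $X$ of $M_k(\cM_d)$ is a \emph{peak frame} if its columns form a basis of $\cX(\Phi)$ for some $\Phi\in M_k(\fA)$ with
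\[
\|\Phi\|=1,\qquad\|M_\Phi\|_{\mathrm{ess}}<1,\qquad\|P_KM_\Phi\|<1 .
\]
We denote by $\Gamma_k$ the closure in $\cV_k$ of the set of bundles $[X]$, where $X$ is a peak frame.
\end{dfn}

The first inequality says that $1$ is an isolated eigenvalue of $M_\Phi^*M_\Phi$. The second says that $\Phi x\notin K^k$ for every non-zero $x\in\cX(\Phi)$. Note that $XC$ is again a peak frame for every $C\in\GL_k(\C)$.

\begin{lem}\label{lem:rigid}
Let $X$ be a peak frame for $\Phi$ with $\|X\|_2=1$. Suppose that $X_n,Y_n\in M_k(H)$ have norms at most $1+o(1)$, and that $\ip{GX_n}{Y_n}\to\ip{GX}{\Phi X}$ for all $G\in M_k(\fA)$. Then along a subsequence $X_n\to XV$ and $Y_n\to\Phi XV$, where $V$ is a constant unitary.
\end{lem}

\begin{proof}
Taking $G=\Phi$, we see that $\|\Phi X_n\|_2\to1$ and $Y_n-\Phi X_n\to0$. Since the eigenvalue $1$ is isolated, a subsequence of $X_n$ converges to $XV$ for some $V\in M_k$. Then $\Phi X(VV^*-I)\perp GX$ for all $G\in M_k(\fA)$. As $X$ is invertible, the products $GX$ with $j(G)=0$ are dense in $M_k(K)^\perp$. So the columns of $\Phi X(VV^*-I)$ lie in $K^k$, which forces $VV^*=I$.
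\end{proof}

We will produce peak frames by prescribing the Taylor expansion of $\Phi$ at one point. Let $\fm_a$ be the maximal ideal of $a\in\B_d$, and let $\varphi_a$ be the standard involution of $\B_d$ that exchanges $0$ and $a$. The operator $f\mapsto(\kappa_a/\|\kappa_a\|_2)\,f\circ\varphi_a$ is a unitary on $H$ that conjugates $M_g$ to $M_{g\circ\varphi_a}$.

\begin{dfn}
A multiplier $\Phi$ is \emph{pinned} if for some $a\in\B_d$,
\[
\Phi\circ\varphi_a=C_0+z_1z_2C_1+O(|z|^3),\qquad C_0\in M_k,\quad C_1\in\GL_k(\C).
\]
A $k\times k$ matrix $X$ is a \emph{pinned frame} if its columns form a basis of $\cX(\Phi)$ for a pinned contraction $\Phi\in M_k(\fA)$, and $\Phi X$ is of finite type.
\end{dfn}

A pinned frame is itself of finite type, because $X=M_\Phi^*(\Phi X)$.

\begin{lem}\label{lem:pinned}
If $\Phi$ is a pinned contraction, then $\dim\cX(\Phi)\le k$. If $X\in M_k(\cM_d)$ has linearly independent columns lying in $\cX(\Phi)$, then $X$ is invertible in $M_k(\cM_d)$ and $\|M_\Phi\|_{\mathrm{ess}}<1$.
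\end{lem}

\begin{proof}
We may assume that $a=0$. Put $D(x)=\|x\|_2^2-\|\Phi x\|_2^2$, and let $x\in H^k$ with $x(0)=0$. The row $(S_1,\ldots,S_d)$ is a partial isometry onto the functions vanishing at $0$, and it maps $(\Phi S_i^*x)_i$ to $\Phi x$. So the projection of $(\Phi S_i^*x)_i$ onto its initial space is $(S_i^*\Phi x)_i$. This gives, for any contraction $\Phi$,
\begin{equation}\label{eq:defect}
D(x)=\sum_iD(S_i^*x)+\sum_i\|\Phi S_i^*x-S_i^*\Phi x\|_2^2 .
\end{equation}
Let $v_i=(S_i^*x)(0)$, so that $\sum z_iv_i$ is the linear part of $x$. On homogeneous polynomials of degree $n$ we have $S_i^*=\frac1n\partial_i$. Therefore the quadratic part of $\Phi S_1^*x-S_1^*\Phi x$ equals $\frac13z_2C_1\big(z_1v_1-\sum_{i\ge2}z_iv_i\big)$. Hence there is $c>0$, independent of $x$, with
\begin{equation}\label{eq:coerc}
D(x)\ge\sum_iD(S_i^*x)+c\sum_i\|v_i\|^2 .
\end{equation}
If $x\in\cX(\Phi)$ vanishes at $0$, it follows that each $S_i^*x$ lies in $\cX(\Phi)$ and vanishes at $0$. By induction all Taylor coefficients of $x$ vanish. Thus evaluation at $0$ is injective on $\cX(\Phi)$.

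For the second claim we may therefore assume that $X(0)=I$. For $x(0)=0$ put $T_ix=S_i^*x-Xv_i$. Then $(T_ix)(0)=0$ and $D(T_ix)=D(S_i^*x)$, and as power series
\[
X^{-1}x=\sum_iz_i\,(v_i+X^{-1}T_ix).
\]
Let $P_n$ be truncation at degree $n$. Then
\[
\|P_{n+1}(X^{-1}x)\|_2^2\le\sum_i\|v_i\|^2+\sum_i\|P_n(X^{-1}T_ix)\|_2^2 .
\]
By \eqref{eq:coerc} and induction, $c\|P_n(X^{-1}x)\|_2^2\le D(x)$ for all $n$ and all $x$ vanishing at $0$. So $X^{-1}x\in H^k$, and $c\|x\|_2^2\le\|M_X\|^2D(x)$. The first fact shows that $M_X$ is bijective, and the second that $\|M_\Phi\|_{\mathrm{ess}}<1$.
\end{proof}

\begin{lem}\label{lem:complete}
Let $J$ be interior. Every contraction $\Phi_0\in M_k(\cM_d)$ is congruent modulo $J$ to a contraction $\Phi$ for which $\cX(\Phi)$ contains $k$ linearly independent vectors $x$ with $\Phi x$ of finite type.
\end{lem}

\begin{proof}
Choose $w\in\B_d$ and $f\in J$ with $f(w)=1$, and put $J'=J\cap\fm_w$. For $0<t<1$, let $\Phi_t$ maximize $\re\tr G(w)$ among the contractions $G\equiv t\Phi_0\bmod J$. The real affine space
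\[
\{G\mid G\equiv t\Phi_0\bmod J,\ \re\tr G(w)=\re\tr\Phi_t(w)\}
\]
misses the open unit ball, since otherwise we could add a small multiple of $fI$. So there is a functional $\lambda$ of norm one on $M_k(\cM_d)$ whose real part equals $1$ on this space. For some real $c$ we then have $\lambda(G)=c\tr G(w)$ whenever $G\equiv0\bmod J$. Here $c\ne0$, as otherwise $1=\lambda(\Phi_t)=\lambda(t\Phi_0)\le t$.

By Lemma \ref{lem:rep}, $\lambda(G)=\ip{GX}{\Phi_tX}$, where $X$ and $\Phi_tX$ have entries in $E_{J'}$ and the columns of $X$ lie in $\cX(\Phi_t)$. If $v^*X(w)=0$, then $fvv^*X\equiv0\bmod J'$, so that $c\|v\|^2=\lambda(fvv^*)=0$. Thus $X(w)$ has rank $k$, and the compression of $\Phi_t$ to $E_{J'}^k$ has at least $k$ singular values equal to $1$. The same is true of a weak-$*$ cluster point $\Phi$ of $\Phi_t$ as $t\to1$. The corresponding singular vectors have the required properties.
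\end{proof}

The next proposition refines the property $\A_1(1)$ of \cite{AP,DH,DS} for finite type functionals. There the left vector is cyclic. Here it is a pinned frame.

\begin{prop}\label{prop:factor}
Let $J\subset\fc$ be interior, and let $\lambda$ be a functional of norm one on $M_k(\fA)$ that depends only on the class modulo $J$. For every $\eps>0$ there are a pinned frame $X$ and $Y\in M_k(E_J)$ such that
\[
\lambda(G)=\ip{GX}Y,\qquad\|X\|_2,\|Y\|_2<1+\eps,\qquad\dist(X,M_k(E_J))<\eps .
\]
\end{prop}

\begin{proof}
Put $E=E_J$. Let $a\in\B_d$ be close to the sphere, and put $L=E_{\fm_a^3}$. The space $L$ is the image of the polynomials of degree at most two under the unitary associated with $\varphi_a$. These unitaries tend weakly to zero as $|a|\to1$, so $\delta=\|P_EP_L\|\to0$. By the Chinese remainder theorem, the classes of an element of $M_k(\fA)$ modulo $J$ and modulo $\fm_a^3$ can be chosen independently.

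Let $\Psi\in M_k(\fA)$ have the least norm $\rho$ subject to
\[
\lambda(\Psi)=1,\qquad\Psi\circ\varphi_a=\tfrac12z_1z_2I+O(|z|^3).
\]
Then $\rho\ge1$. By the Hahn-Banach theorem there are a functional $\lambda'$ of norm one on $M_k(\fA)$ and a scalar $t$, such that $\lambda'(\Psi)=\rho$ and $\lambda'-t\lambda$ depends only on the class modulo $\fm_a^3$. Apply Lemma \ref{lem:complete} to $\Psi/\rho$ and $J\cap\fm_a^3$. We get a pinned contraction $\Phi\in M_k(\fA)$ with $\lambda'(\Phi)=1$ and $\lambda(\Phi)=1/\rho$. By Lemma \ref{lem:pinned} we have $\dim\cX(\Phi)=k$, and every basis of $\cX(\Phi)$ is a pinned frame.

By Lemma \ref{lem:rep}, $\lambda'(G)=\ip{GX}{\Phi X}$ for a $k\times k$ matrix $X$ with $\|X\|_2=1$ and columns in $\cX(\Phi)$. Moreover $\Phi X=Y_E+Y_L$, with $Y_E\in M_k(E)$ and $Y_L\in M_k(L)$. Now $X=M_\Phi^*Y_E+M_\Phi^*Y_L$, and $M_\Phi^*$ has norm at most $\frac12$ on $L^k$. Hence
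\[
(1-\delta)\big(\|Y_E\|_2^2+\|Y_L\|_2^2\big)\le1\le(1+\delta)\big(\|Y_E\|_2^2+\tfrac14\|Y_L\|_2^2\big).
\]
So $Y_L\to0$ as $|a|\to1$, and in particular $\dist(X,M_k(E))\to0$. The functional $t\lambda(G)-\ip{GX}{Y_E}$ depends only on the class modulo $J$, and also only on the class modulo $\fm_a^3$. So it is zero. Taking $G=\Phi$ gives $t/\rho\to1$. Thus $X$ and $Y=Y_E/\bar t$ satisfy all the requirements when $|a|$ is close to $1$, except that the columns of $X$ may be dependent.

To correct this, multiply $X$ and $Y$ on the right by a unitary so that the non-zero columns of $X$ are independent. Replace the zero columns of $X$ by small vectors that complete a basis of $\cX(\Phi)$, and replace the corresponding columns of $Y$ by zero.
\end{proof}

Next we show that pinned frames can be moved in every direction. This is done by imposing extra zeros near the sphere.

\begin{prop}\label{prop:open}
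Let $X$ be a pinned frame. There is an open set $\cO\subset\GL_k(R)$ such that $[X]$ lies in the closure of $\{N_U\mid U\in\cO\}$, and every $U\in\cO$ equals $j(X')$ for some $X'$ that is both a pinned frame and a peak frame.
\end{prop}

\begin{proof}
Let $\Phi$ be associated with $X$ and pinned at $a$, and put $Y=\Phi X$. Choose an interior ideal $J\subset\fc\cap\fm_a^3$ such that $Y$ has entries in $E=E_J$. Let $T$ be the compression of $M_\Phi$ to $E^k$. For $|c|<1$ we may replace $\Phi$ by $(\Phi-c)(1-\bar c\Phi)^{-1}$ and $X$ by $X-\bar cY$. This does not change $[X]$ or $E$, and it preserves our hypotheses, because
\[
\|(1-\bar c\Phi)x\|_2^2-\|(\Phi-c)x\|_2^2=(1-|c|^2)(\|x\|_2^2-\|\Phi x\|_2^2),
\]
and $C_1$ is replaced by $(1-|c|^2)(1-\bar cC_0)^{-1}C_1(1-\bar cC_0)^{-1}$. So we may assume that $T$ is invertible. Then $\det Y\not\equiv0$.

Regard elements of $M_k(E)$ as operators $\C^k\to E^k$, and write $\dagger$ for the Hilbert space adjoint. We may assume that $Y^\dagger Y=I$. The range of $Y$ is the kernel of the positive operator $I-TT^*$, and $X=T^*Y$.

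For $\zeta\in\partial\B_d$ and a unit vector $v\in\C^k$, let $e=e_{\zeta,v}\in E^k$ be defined by $e^\dagger y=v^*y(\zeta)$. We claim that the real span of the matrices $ee^\dagger Y$ is
\[
\mathcal T=\{Z\in M_k(E)\mid Y^\dagger Z\text{ is Hermitian}\}.
\]
They clearly lie in $\mathcal T$. Suppose that $Z$ is orthogonal to all of them in the real inner product. Then $\re v^*Y(\zeta)Z(\zeta)^*v=0$ for all $\zeta$ and $v$. So $G=Y^{-1}Z$ is skew-Hermitian on a small spherical cap near whose convex hull $Y$ is invertible. Consider the complex hyperplanes parallel to the complex tangent plane at the centre of the cap. Since $d\ge2$, those close to the centre cut $\B_d$ in balls whose boundaries lie in the cap. By the maximum principle $G+G^*=0$ on an open set. Hence $Z=YC$ with $C$ constant and skew-Hermitian. Such a $Z$ is orthogonal to $\mathcal T$, and the claim follows.

We can therefore choose $e_l=e_{\zeta_l,v_l}$, for $1\le l\le m$, with distinct $\zeta_l$, such that
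\begin{enumerate}
\item the matrices $e_le_l^\dagger Y$ span $\mathcal T$;
\item the vectors $e_l$ span $E^k$;
\item $\sum_l\alpha_lY^\dagger e_le_l^\dagger Y=\alpha_0I$ for some positive numbers $\alpha_0,\ldots,\alpha_m$.
\end{enumerate}
Indeed, (1) and (2) are stable under small perturbations. To obtain (3), add $k$ more vectors at new points where $Y$ is invertible. At such a point $Y^\dagger ee^\dagger Y$ is, up to a positive factor, an arbitrary positive matrix of rank one.

For $\eps=(\eps_1,\ldots,\eps_m)$ with small positive entries, put
\[
a_l=\sqrt{1-\eps_l}\,\zeta_l,\qquad L=\operatorname{span}\{\kappa_{a_l}v_l\mid1\le l\le m\},\qquad\tau(\eps)=P_{E^k}P_L|_{E^k}.
\]
The Gram matrix of the vectors $\kappa_{a_l}v_l$ is $\diag(\eps)^{-1}+\Omega(\eps)$, with $\Omega$ real analytic near $0$. Its inverse is $(I+\diag(\eps)\Omega)^{-1}\diag(\eps)$. So $\tau$ extends to a Hermitian real analytic function near $0$, and $\tau(\eps)=\sum\eps_le_le_l^\dagger+O(|\eps|^2)$. For $(s,\eps)$ near $0$ in $\mathbb R^{1+m}$, and with $Q=I-YY^\dagger$, define
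\[
\Delta=I-\tau(\eps)-(1-s)TT^*,\qquad W=-(Q\Delta Q)^{-1}Q\Delta Y,\qquad\sigma=Y^\dagger\Delta(Y+W).
\]
The inverse is taken on the range of $Q$. Since $\sigma$ is a Schur complement of $\Delta$, the equation $\sigma=0$ implies that $\Delta\ge0$ and $\Delta(Y+W)=0$. The derivatives at the origin are
\[
\dot\sigma=\dot sI-Y^\dagger\dot\tau Y,\qquad\dot W=\big(Q(I-TT^*)Q\big)^{-1}Q\dot\tau Y .
\]
By (1), the map $(\sigma,W)$ is a submersion into the product of the Hermitian matrices and $QM_k(E)$. So near the origin $\{\sigma=0\}$ is a manifold on which $W$ is a submersion. By (3), this manifold contains points arbitrarily close to the origin with all $\eps_l>0$. The values of $W$ at such points therefore form an open set with $0$ in its closure.

Fix such a point. Choose a polynomial $\Psi\equiv\sqrt{1-s}\,\Phi\bmod J$ that vanishes at every $a_l$. For $y\in E^k$ and $y'\in L$, the inequality $\Delta\ge0$ gives
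\[
\|M_\Psi^*(y+y')\|_2^2=(1-s)\|T^*y\|_2^2\le\|y\|_2^2-\|P_Ly\|_2^2\le\|y+y'\|_2^2 .
\]
By Theorem \ref{thm:cl} there is a contraction $\Phi'$ with $M_{\Phi'}^*=M_\Psi^*$ on $E^k+L$. It is pinned and belongs to $M_k(\fA)$. Equality holds above when $y$ is a column of $Y+W$ and $y'=-P_Ly$. Hence
\[
X'=\sqrt{1-s}\,T^*(Y+W)
\]
has columns in $\cX(\Phi')$, and $\Phi'X'=(I-P_L)(Y+W)$. By Lemma \ref{lem:pinned}, $X'$ is an invertible pinned frame and $\|M_{\Phi'}\|_{\mathrm{ess}}<1$. The columns of $\Phi'X'$ are orthogonal to $L$. By (2), no non-zero vector of $E^k\supset K^k$ is orthogonal to $L$ when $\eps$ is small. So $X'$ is a peak frame.

Since $T$ is invertible, the matrices $X'C$ with $C\in\GL_k(\C)$ fill an open subset of $M_k(E)$ with $X$ in its closure. The linear map $j\colon M_k(E)\to M_k(R)$ is onto, and we let $\cO$ be the image of this open set.
\end{proof}

We now construct interpolation problems that only one bundle can detect.

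\begin{prop}\label{prop:necessary}
Let $X$ be a peak frame for $\Phi$ such that $\Phi X$ is of finite type and $U=j(X)\in\cG_\omega$. Then $[X]\in\widehat\cS$ for every Nevanlinna-Pick family $\cS$ for $M_k(\fA)$.
\end{prop}

\begin{proof}
Assume that $\|X\|_2=1$. On $M_k(\cM_d)$ consider the finite type functionals
\[
\lambda(G)=\ip{GX}{\Phi X},\qquad\eta(G)=\tr\omega(j(G)).
\]
Note that $\eta$ vanishes on $M_k(\fA)$. Replacing derivatives by difference quotients, we can approximate $\lambda-\eta$ in norm by functionals $\lambda_n$ that depend only on the values on finite sets $F_n$. We can choose the $F_n$ to be disjoint from $\Sigma$, of bounded cardinality, and contained together with $\Sigma$ in a fixed ball of radius $r<1$.

Let $\Phi_n$ be a contraction in $M_k(\fA)$ at which the restriction of $\lambda_n$ to $M_k(\fA)$ takes the value of its norm. Then $\|\Phi_n\|_{F_n}=1$. Any weak-$*$ cluster point $\Phi_\infty$ of the $\Phi_n$ has $\lambda(\Phi_\infty)=1$, so $\Phi_\infty X=\Phi X$. Thus $\Phi_n\to\Phi$ weak-$*$.

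Put $E_n=K+\operatorname{span}\{\kappa_w\mid w\in F_n\}$. The unit balls of the $E_n$ lie in one compact subset of $H$. To see this, note that the squared norm of the part of $x$ of degree at least $p$ is $\sum\|S_{i_1}^*\cdots S_{i_p}^*x\|_2^2$, summed over all words of length $p$. The restrictions of $(S_1^*,\ldots,S_d^*)$ to the $E_n$ are commuting column contractions of bounded size, with joint eigenvalues in $r\overline{\B_d}$. The set of all such matrix tuples is compact. For each of them the corresponding sums decrease to zero as $p\to\infty$, as one sees by triangularization. By Dini's theorem the convergence is uniform.

Let $\cX_n=\{x\in\cX(\Phi_n)\mid\Phi_nx\in E_n^k\}$, a subspace of $E_n^k$. If $x_n\in\cX_n$ are unit vectors, then along a subsequence $x_n$ and $\Phi_nx_n$ converge in norm, and so $\lim x_n\in\cX(\Phi)$. It follows that $\dim\cX_n\le k$ for large $n$. By Lemma \ref{lem:rep} there is a $k\times k$ matrix $X_n$ with columns in $\cX_n$ such that, with $Y_n=\Phi_nX_n$,
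\[
\lambda_n(G)=\ip{GX_n}{Y_n}\quad\text{for }G\in M_k(\fA),\qquad\|X_n\|_2\to1 .
\]
By Lemma \ref{lem:rigid} we may assume that $X_n\to X$ and $Y_n\to\Phi X$. So for large $n$ the columns of $X_n$ form a basis of $\cX_n$, and $U_n=j(X_n)$ is invertible. The functional
\[
\eta_n(G)=\ip{GX_n}{Y_n}-\lambda_n(G)
\]
on $M_k(\cM_d)$ vanishes on $M_k(\fA)$. We may thus regard it as a functional on $M_k(R)$, and $\eta_n\to\eta$.

Since $\cS$ is a Nevanlinna-Pick family and $F_n\cap\Sigma=\emptyset$, there is $N\in\widehat\cS$ with $\|\Phi_n\|_{N,F_n}=1$. So there is a non-zero $X'\in\cH_N$ with $\|\Phi_nX'\|_2=\|X'\|_2$ and $\Phi_nX'\perp\cH_{N,F_n}$. As $\cH_{N,F_n}\supset M_k(E_n)^\perp$, the columns of $X'$ lie in $\cX_n$. That is, $X'=X_nV$ for some non-zero $V\in M_k$. Put $P=VV^*$.

Given $C\in M_k$, choose polynomials $G,G'$ vanishing on $F_n$ with $j(G)=C$ and $j(G')=CU_nPU_n^{-1}$. Then $GX'\in\cH_{N,F_n}$ and $GX_nP-G'X_n\perp M_k(E_n)$. Hence
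\[
0=\ip{GX'}{\Phi_nX'}=\ip{GX_nP}{Y_n}=\ip{G'X_n}{Y_n}=\eta_n(CU_nPU_n^{-1}).
\]
This is a system of linear equations in $P$, and $P=I$ is a solution. Its coefficients converge to those of the system $\omega(UPU^{-1})=0$, which has no non-zero traceless Hermitian solution. So for large $n$ the matrix $P$ is scalar, and $V$ is a multiple of a unitary $V_0$. Then $N=N_{U_n}V_0$, whence $N_{U_n}\in\widehat\cS$. Letting $n\to\infty$ gives $N_U\in\widehat\cS$.
\end{proof}

\begin{thm}\label{thm:ball}
Let $d\ge2$ and $k\ge1$. A set $\cS\subset\cN_k$ is a Nevanlinna-Pick family for $M_k(\fA)$ if and only if $\widehat\cS\supset\Gamma_k$. Moreover, $\Gamma_k$ is the closure of a non-empty open subset of $\cV_k$.
\end{thm}

\begin{proof}
Let $\Gamma'$ be the closure in $\cV_k$ of the bundles of pinned frames. By Proposition \ref{prop:factor} and Lemmas \ref{lem:pinned} and \ref{lem:suff}, $\Gamma'$ is a Nevanlinna-Pick family. In particular it is non-empty. By Proposition \ref{prop:open}, it is the closure of an open set and is contained in $\Gamma_k$. For each set $\cO$ in that proposition, $\cO\cap\cG_\omega$ is dense in $\cO$ by Lemma \ref{lem:generic}. So Proposition \ref{prop:necessary} gives $\Gamma'\subset\widehat\cS$ for every Nevanlinna-Pick family $\cS$.

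It remains to show that $\Gamma_k\subset\Gamma'$. Let $X$ be a peak frame for $\Phi$ with $\|X\|_2=1$. The functional $G\mapsto\ip{GX}{\Phi X}$ on $M_k(\fA)$ is a norm limit of finite type functionals of norm one. Factor these by Proposition \ref{prop:factor}, with $\eps\to0$, and apply Lemma \ref{lem:rigid}. We obtain pinned frames $X_n$ and a unitary $V$ with $X_nV^*\to X$. Hence $[X]\in\Gamma'$.
\end{proof}

In the scalar case the theorem says that a family solves every interpolation problem as soon as it computes the norm of $\fA$. On the disc this is far from true, since there every $\cH_N$ computes the norm.

\begin{cor}
Let $d\ge2$. A set $\cS\subset\Pic(A)$ is a Nevanlinna-Pick family for $\fA$ if and only if
\[
\|f\|=\sup_{N\in\cS}\|M_f|_{\cH_N}\|\qquad\text{for all }f\in\fA .
\]
\end{cor}

\begin{proof}
The condition is necessary because $\|f\|=\sup_F\|f\|_F$ and $\|f\|_{N,F}\le\|M_f|_{\cH_N}\|$. Conversely, assume it holds, and let $h$ be a peak frame for $f$. There are $N_n\in\cS$ and unit vectors $x_n\in\cH_{N_n}$ with $\|fx_n\|_2\to1$. Along a subsequence, $x_n$ converges to a non-zero multiple of $h$, and then $N_n=[x_n]\to[h]$. So $\widehat\cS\supset\Gamma_1$.
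\end{proof}

The rank in \cite{DS} cannot be lowered for any algebra. In particular, the scalar kernels always fail already for $2\times2$ matrices.

\begin{cor}
Let $d\ge1$ and $k\ge2$. The modules in $\cN_k$ of the form $N'\oplus N''\subset R^s\oplus R^{k-s}$, with $0<s<k$, do not form a Nevanlinna-Pick family for $M_k(\fA)$. These include all the modules in $\cN_k$ that are contained in $R^{k-1}$.
\end{cor}

\begin{proof}
Let $\cS$ be this set of modules. By compactness, each $N\in\widehat\cS$ satisfies $NP\subset N$ for some orthogonal projection $P\ne0,I$. If $N=N_U$, this means that $UPU^{-1}\in M_k(B)$, so $U\notin\cG_\omega$. By Lemma \ref{lem:generic}, $\widehat\cS$ contains no non-empty open subset of $\cV_k$. Now apply Theorem \ref{thm:disc} or Theorem \ref{thm:ball}.
\end{proof}

\begin{example}\label{ex:curv}
Suppose that the algebra $R$ is generated by one linear form. This happens whenever $\fc$ is radical. It also happens for the algebra $\C[w,zw,z^2,z^3]$ studied in \cite{DS}, whose conductor is $(w,z^2)$. We claim that in this case $\Gamma_k=\cV_k$ for all $k$, as on the disc.

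After a rotation, the generator is $z_1$. Let $X_0$ be a matrix polynomial in $z_1$ that is invertible for $|z_1|\le1$, with $\|X_0\|_2=1$. The bundles $[X_0]$ are dense in $\cV_k$, because every element of $\GL_k(R)$ is an exponential. Let $\theta$ be a finite Blaschke product in $z_1$ with $j(\theta)=0$, and apply Proposition \ref{prop:factor} to $G\mapsto\ip{GX_0}{\theta X_0}$. Letting $\eps\to0$, we get a limit $X$ of pinned frames and a matrix $Y$, both of finite type and of norm at most one, with
\[
\ip{GX_0}{\theta X_0}=\ip{GX}Y\qquad\text{for }G\in M_k(\fA).
\]
Taking $G=\theta I$ gives $Y=\theta X$ and $\|\theta X\|_2=\|X\|_2$. Under multiplication by $z_1$, the space $H$ is the direct sum of the Hardy space in $z_1$ and of weighted Bergman spaces. On the latter $\theta$ strictly decreases norms, so $X$ depends only on $z_1$. Testing on $G=\theta G_1(z_1)$ now gives $XX^*=X_0X_0^*$ on $\T$. By Hurwitz's theorem $\det X$ has no zeros in the ball. So the rational inner function $X_0^{-1}X$ is a constant unitary, and $[X_0]\in\Gamma_k$.
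\end{example}

\begin{example}\label{ex:proper}
Let $A=\C+\fm_0^3$. Then $\Pic(A)$ is the affine space of polynomials
\[
1+\sum_ic_iz_i+\sum_{i,l}c_{il}z_iz_l,\qquad c_{il}=c_{li}.
\]
Put $q_{il}=c_{il}-c_ic_l$. We claim that
\begin{equation}\label{eq:ineq}
|q_{12}^2-q_{11}q_{22}|\le2\qquad\text{on }\Gamma_1 .
\end{equation}
Thus the Picard group is not minimal. All line bundles that violate \eqref{eq:ineq}, for instance $1+cz_1z_2$ with $|c|>2\sqrt2$, can be discarded.

Let $h$ be a peak frame for $f$, with $h(0)=1$ and with the above Taylor polynomial. On $\{x\in H\mid x(0)=0\}$ the form $D(x)=\|x\|_2^2-\|fx\|_2^2$ is positive definite. Put $T_ix=S_i^*x-\partial_ix(0)h$. By \eqref{eq:defect} we have $\sum_iD(T_ix)\le D(x)$. Therefore
\[
D\big((T_1T_2-T_2T_1)x\big)\le2D(T_1T_2x)+2D(T_2T_1x)\le2D(x).
\]
So the eigenvalues of the commutator have modulus at most $\sqrt2$. With $g_i=S_i^*h-c_ih$, a direct computation gives
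\[
(T_1T_2-T_2T_1)x=\partial_1x(0)\,g_2-\partial_2x(0)\,g_1,\qquad\partial_lg_i(0)=q_{il}.
\]
The non-zero eigenvalues of this operator are those of $\left(\begin{smallmatrix}q_{12}&-q_{11}\\q_{22}&-q_{12}\end{smallmatrix}\right)$, whose eigenvalues are the square roots of $q_{12}^2-q_{11}q_{22}$. This proves \eqref{eq:ineq}.
\end{example}

\section{Property $\A_1(1)$ for matrices}\label{sec:a11}

Recall that a weak-$*$ closed operator algebra has property $\A_1(1)$ if every weak-$*$ continuous functional of norm less than one is a vector functional given by two vectors of norm less than one. The algebra $M_k(\cM_d)\otimes I_s$ is $M_k(\cM_d)$ acting by left multiplication on the $k\times s$ matrices over $H$. It is shown in \cite[Proposition 4.1]{DS} that it has $\A_1(1)$ for $s=k$. The idea of Lemma \ref{lem:rigid} shows that this is sharp.

\begin{thm}
Let $d\ge2$ and $1\le s<k$. Then $M_k(\cM_d)\otimes I_s$ does not have $\A_1(1)$. In particular, $M_2(\cM_d)$ acting on $H^2_d\otimes\C^2$ does not have $\A_1(1)$.
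\end{thm}

\begin{proof}
Let $f=\sqrt2z_1z_2$, a unit vector in $H$. The monomial $z^\alpha$ is an eigenvector of $M_f^*M_f$ with eigenvalue
\[
\frac{2(\alpha_1+1)(\alpha_2+1)}{(|\alpha|+1)(|\alpha|+2)} .
\]
This equals $1$ for $\alpha=0$ and is at most $\frac34$ otherwise. The functional $\lambda(G)=\frac1k\sum_i\ip{G_{ii}}f$ has norm one, and $\lambda(fI)=1$. If $\A_1(1)$ held, there would be $k\times s$ matrices $X_n,Y_n$ of norm less than one with $(1-\frac1n)\lambda(G)=\ip{GX_n}{Y_n}$. Taking $G=fI$ and using the spectral gap, we see that along a subsequence $X_n\to V$ and $Y_n\to fV$, for a constant $k\times s$ matrix $V$. Taking $G=fC$ with $C\in M_k$ then gives $\frac1k\tr C=\tr(CVV^*)$. So $VV^*=\frac1kI_k$, which is impossible for $s<k$.
\end{proof}

Theorem \ref{thm:ball} identifies the smallest family for every $A$, but it does not describe it by explicit inequalities. Examples \ref{ex:curv} and \ref{ex:proper} leave the following open.

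\begin{quest}
Let $d\ge2$. For which $A$ and $k$ is $\Gamma_k=\cV_k$? Does equality hold for $A=\C+\fm_0^2$ and all $k$?
\end{quest}

\end{document}
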